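\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}

\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Shinder--Vlasenko formula]{A Short Proof of the Shinder--Vlasenko
Formula for a Linear Mahler Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shinder and Vlasenko expressed the Mahler measure of $1+x_1+x_2+x_3+x_4$
through two double L-values of meromorphic modular forms of weight~4.
We give a short self-contained proof of their formula. Its coefficients come
from one boundary term in Lagrange's identity, and the only special value
we quote is the Chowla--Selberg formula.
\end{abstract}

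\maketitle

\section{Introduction}

The Mahler measure $m(P)$ of a nonzero Laurent polynomial $P$ is the mean
value of the integrable function $\log|P|$ on the torus
$|x_1|=\dots=|x_n|=1$. By Jensen's formula, the mean value of $\log|ax+b|$ on
the circle $|x|=1$ is $\max(\log|a|,\log|b|)$. We write
\[
m_n=m(1+x_1+\dots+x_n).
\]
The values $m_2=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)$ and
$m_3=\frac7{2\pi^2}\zeta(3)$ are due to Smyth~\cite{Sm}. Rodriguez-Villegas
conjectured a formula for $m_4$ in terms of a cusp form of weight~3 and
level~15, and according to~\cite{Zh26} it has recently been proved by Brunault
and Wang. Our subject is a different formula for $m_4$, found by Shinder and
Vlasenko~\cite{SV}.

Let $q=e^{2\pi iz}$ and $D=q\frac{d}{dq}$. With Dedekind's function
$\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n)$, put
\[
h(z)=\eta(z)\eta(3z),\qquad t(z)=-\frac{h(2z)^6}{h(z)^6},\qquad
f(z)=\frac{h(z)^4}{h(2z)^2},
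\]
and define three forms of weight 4 by
\[
g_1=\frac{Dt}{t}f,\qquad g_2=\frac{t}{1-t}\,g_1,\qquad
g_3=\frac{t(212t^2+251t-13)}{(1-t)^3}\,g_1 .
\]

\begin{main}[Shinder--Vlasenko]
Let
\[
\Omega=\Omega_{15}=\frac1{\sqrt{30\pi}}
\Bigl(\prod_{j=1}^{14}\Gamma\bigl(\tfrac j{15}\bigr)^{(\frac{-15}{j})}\Bigr)^{1/4}.
\]
For $j=2,3$ the integrals
\begin{equation}\label{L}
L(g_j,g_1,3,1)=(2\pi)^4\int_0^\infty g_1(is)\int_s^\infty\!\!\int_{s_1}^\infty\!\!
\int_{s_2}^\infty g_j(is_3)\,ds_3\,ds_2\,ds_1\,ds
\end{equation}
converge, and
\[
m_4-\frac45\,m_3=\frac{3\sqrt5\,\Omega^2}{20\pi}\,L(g_3,g_1,3,1)
-\frac{3\sqrt5}{10\pi^3\Omega^2}\,L(g_2,g_1,3,1).
\]
\end{main}

We keep the first and the last step of~\cite{SV}, which build on the method
of~\cite{RV}. Jensen's formula reduces the problem to the moments
$c_n=\int_0^1\lambda^n\rho\,d\lambda$, where $\rho$ is the density of
$\lambda=|1+x_1+x_2+x_3|^2$ on the torus. At the end, a non-homogeneous
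differential equation for $\sum c_nt^n$ is solved by an Eichler integral.
The difficulty lies in finding that equation, and we simplify this part in
three ways.

First, the equation is assembled in~\cite{SV} from a general transformation
rule for moments, three auxiliary rational functions, and two integrals $c_0$
and $c_1-4c_0$ whose values are stated without derivation (Proposition~4.1 and
Lemmas~5.5, 5.6 there). We use instead that the differential operator is
skew-adjoint. One integration then gives a recursion for all the $c_n$, with
$c_1-4c_0$ as its first case, and $c_0=\frac15$ holds by symmetry. The
polynomial $212t^2+251t-13$ comes from the sequence $225n^2-13$.

Second, \cite[Lemma~5.4]{SV} requires $\rho$ and two of its derivatives at a
CM point, and refers for them to the general theory of complex multiplication.
(Such a calculation, based on special values of eta quotients and Ramanujan's
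differential equations, is recorded in~\cite[Table~1]{Zh17}.) We read off the
value and the first derivative from one elementary identity for $\eta$. The
second derivative is eliminated by a quadratic relation, which also accounts
for the factor $\Omega^{-2}$.

Third, $\rho$ is identified in~\cite{SV} as a period of a family of $K3$
surfaces, by matching asymptotics in a Frobenius basis. We obtain it by taking
the imaginary part of the transformation law of $f$. No periods or
Picard--Fuchs theory are needed.

Most of our intermediate statements are known. The parametrization in
Section~\ref{sec:mod} goes back to~\cite{Ve,CCL}. The formula for $\rho$ and
its value at $\lambda=1$ appear in~\cite{BSWZ} as well as in~\cite{SV}. The
value of its logarithmic derivative there is equivalent to a series for $1/\pi$
from~\cite{CCL}, and differentiating a modular relation at a fixed point, as we
do, is a classical way of proving such series. Adjointness and Wronskians have
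been used by Zhou to obtain quadratic relations among Bessel moments and
determinant formulas for $m_n$ \cite{Zh21,Zh26}. We assume none of these
results. Beyond basic facts on modular forms and Stieltjes inversion, we quote
only the Chowla--Selberg formula~\eqref{CS}.

Section~\ref{sec:mom} expresses $m_4-\frac45m_3$ through moments, and
Section~\ref{sec:mod} passes to the variable $z$. In Section~\ref{sec:comp} we
state the recursion and deduce the Theorem from it. The recursion is proved in
Section~\ref{sec:proofs}.

\section{Mahler Measures and Moments}\label{sec:mom}

Let $\mu$ be the distribution of $\lambda=|1+x_1+x_2+x_3|^2$ on the torus. It
is a probability measure on $[0,16]$. It has no atoms, since level sets of a
nonconstant real analytic function have measure zero. By the definition of
$m_3$, and by Jensen's formula in $x_4$,
\begin{equation}\label{jensen}
2m_3=\int_0^{16}\log\lambda\,d\mu,\qquad 2m_4=\int_1^{16}\log\lambda\,d\mu .
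\end{equation}
The generating functions of the full and the truncated moments,
\[
a(t)=\sum_{n\ge0}a_nt^n=\int_0^{16}\frac{d\mu}{1-t\lambda},\qquad
c(t)=\sum_{n\ge0}c_nt^n=\int_0^{1}\frac{d\mu}{1-t\lambda},
\]
are holomorphic outside $[\frac1{16},\infty)$. The constant term of $c(t)$ is
given by a classical fact on random walks, often called Rayleigh's theorem;
see~\cite{Be} for another proof by symmetry.

\begin{lemma}\label{fifth}
One has $c_0=\frac15$.
\end{lemma}

\begin{proof}
Consider the Ronkin function $M(u)=m(e^{u_0}x_0+\dots+e^{u_4}x_4)$ on
$\mathbb R^5$. By Jensen's formula it is the mean value of $\max(u_0,\log|S|)$,
where $S=e^{u_1}x_1+\dots+e^{u_4}x_4$. The set $\{|S|=e^{u_0}\}$ has measure
zero. So by dominated convergence $\partial M/\partial u_0$ exists, equals the
measure of $\{|S|<e^{u_0}\}$, and is continuous in $u$. Being symmetric, $M$ is
therefore of class $C^1$, and all five partial derivatives at the origin equal
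$c_0$. Differentiating $M(s,\dots,s)=M(0)+s$ gives $5c_0=1$.
\end{proof}

Put $\psi=c-\frac15a$, so that $\psi(0)=0$. We integrate the identity
\[
\int_0^\infty\Bigl(\frac1{1+r\lambda}-\frac1{1+r}\Bigr)\frac{dr}r=-\log\lambda
\]
against the signed measure $(\mathbf 1_{[0,1]}-\frac15)\mu$, which has total
mass zero. Fubini's theorem applies because the integrand has constant sign for
each $\lambda$ and $\log\lambda$ is $\mu$-integrable. By~\eqref{jensen} the
result is
\begin{equation}\label{mpsi}
\int_0^\infty\psi(-r)\,\frac{dr}r=2\Bigl(m_4-\frac45m_3\Bigr).
\end{equation}

Now let $\theta=t\frac d{dt}$ and
\[
\cL=\theta^3-t\,p(\theta)+64t^2(\theta+1)^3,\qquad p(n)=20n^3+30n^2+18n+4 .
\]
The $a_n$ are the Domb numbers, and their well-known recursion says that
$\cL a=0$. We recall the usual argument. Since $a_n$ is the sum of the squares
of the coefficients of $(1+x_1+x_2+x_3)^n$, we have $\sum a_nt^n/n!^2=Y^4$,
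where $Y=\sum t^n/n!^2$ satisfies $\theta^2Y=tY$. The products
$Y_k=Y^{4-k}(\theta Y)^k$ satisfy $\theta Y_k=(4-k)Y_{k+1}+ktY_{k-1}$.
Eliminating $Y_1,\dots,Y_4$ gives
$\bigl(\theta^5-t\,p(\theta)+64t^2(\theta+1)\bigr)Y^4=0$, and the coefficient
of $t^{n+1}$ yields $(n+1)^3a_{n+1}-p(n)a_n+64n^3a_{n-1}=0$, as required.

With $Q=1-20t+64t^2$ and $R=-8t+64t^2$ we can write
\[
\cL=Q\,\theta^3+\tfrac32(\theta Q)\,\theta^2
+\bigl(\tfrac12\theta^2Q+R\bigr)\theta+\tfrac12(\theta R).
\]
Hence the symmetric bilinear expression
\[
[u,v]=Q\,(u\,\theta^2v-\theta u\,\theta v+v\,\theta^2u)
+\tfrac12(\theta Q)\,\theta(uv)+R\,uv
\]
satisfies, by the product rule, Lagrange's identity
\begin{equation}\label{lagrange}
\theta[u,v]=u\,\cL v+v\,\cL u .
\end{equation}

\section{Modular parametrization of $\cL$}\label{sec:mod}

Let $\Gamma=\Gamma_0(6)+3$ be the extension of $\Gamma_0(6)$ by the
Atkin--Lehner involution $W_3$. The eta quotient $t$ is $\Gamma$-invariant, and
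$f$ and $tf$ are holomorphic modular forms of weight~2 on $\Gamma$ with the
same quadratic character (see~\cite{CZ}). From
$\eta(-1/z)=\sqrt{-iz}\,\eta(z)$ we get
\begin{equation}\label{h}
h\Bigl(-\frac1{3z}\Bigr)=-i\sqrt3\,z\,h(z),
\end{equation}
and, applying this at $z$ and $2z$,
\begin{equation}\label{fricke}
t\Bigl(-\frac1{6z}\Bigr)=\frac1{64\,t(z)},\qquad
f\Bigl(-\frac1{6z}\Bigr)=48z^2\,t(z)f(z).
\end{equation}
The product
\begin{equation}\label{prod}
t=-q\prod_{n\ge1}(1+q^n)^6(1+q^{3n})^6
\end{equation}
shows that $s\mapsto-t(is)$ is a decreasing bijection of $(0,\infty)$. In
particular $g_2/g_1$ and $g_3/g_1$ are bounded on the imaginary axis.
By~\eqref{fricke} we have $g_1(-\frac1{6z})=-288z^4t(z)g_1(z)$, so all three
functions $g_j(is)$ tend to zero as $s\to0$. At the other end $g_1=O(1)$ and
$g_2,g_3=O(q)$. Thus the integrals~\eqref{L} converge absolutely.

The next statement is classical, and we include its proof for completeness.

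\begin{proposition}\label{param}
Let $u$ be a locally defined analytic function of $t$, and let
$U(z)=u(t(z))/f(z)$. Then
\[
2U\,D^2U-(DU)^2=[u,u],\qquad D^3U=g_1\,\cL u .
\]
Moreover, $a(t(z))=f(z)$ on the imaginary axis.
\end{proposition}

\begin{proof}
Put $E=Dt/t$ and $F=3(Df)^2-2fD^2f$. Since $D=E\theta$, the chain rule gives
\[
2U\,D^2U-(DU)^2=\frac{E^2}{f^2}\bigl(2u\,\theta^2u-(\theta u)^2\bigr)
+\theta\Bigl(\frac{E^2}{f^2}\Bigr)u\,\theta u+\frac F{f^4}\,u^2 .
\]
So the first formula follows from $E^2=Q(t)f^2$ and $F=R(t)f^4$. These are
identities between holomorphic modular forms of weights 4 and 8 on $\Gamma$,
as $F$ is a multiple of the second Rankin--Cohen bracket of $f$ with itself.
The covolume of $\Gamma$ is six times that of $\mathrm{SL}_2(\mathbb Z)$, so a
nonzero form of weight $k$ vanishes at $\infty$ to order at most $k/2$. Now
\[
f=1-4q+4q^2-4q^3+20q^4+\dots,\qquad tf=-q-2q^2-q^3-4q^4+\dots
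\]
and $E=1+6q+6q^2+\dots$. Both sides of the first identity are
$1+12q+48q^2+O(q^3)$, and both sides of the second are
$8q-16q^2+40q^3-608q^4+O(q^5)$. This proves them.

Applying $D$ to the first formula and using~\eqref{lagrange}, we get
$2U\,D^3U=2Eu\,\cL u$, which is the second formula. For $u=a$, the function $U$
is a power series in $q$ with constant term~1 and $D^3U=0$. Hence $U=1$ near
$i\infty$, and so on the whole imaginary axis, where $t<0$.
\end{proof}

\section{Computation of $m_4$ via truncated moments}\label{sec:comp}

Put
\[
A=\frac{3\sqrt5\,\Omega^2}{10\pi},\qquad B=\frac{3\sqrt5}{5\pi^3\Omega^2},
\qquad\text{so that}\quad 10AB=\frac9{\pi^4}.
\]

\begin{theorem}\label{rec}
For all $n\ge0$ one has, with $c_{-1}=0$,
\begin{equation}\label{receq}
(n+1)^3c_{n+1}-p(n)\,c_n+64n^3c_{n-1}=A\,(225n^2-13)-B .
\end{equation}
\end{theorem}

We first show how this implies the formula of Shinder and Vlasenko.

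\begin{proof}[Proof of the main theorem]
Multiply~\eqref{receq} by $t^{n+1}$ and sum over $n$. Since $\cL a=0$, we find
\[
\cL\psi=\cL c=A\,\frac{t(212t^2+251t-13)}{(1-t)^3}-B\,\frac t{1-t}
\]
near $t=0$, and by analytic continuation for all $t<0$. By
Proposition~\ref{param}, the function $\Psi(z)=\psi(t(z))/f(z)$ satisfies
$D^3\Psi=Ag_3-Bg_2$ on the axis $z=is$, where $D=-\frac1{2\pi}\frac d{ds}$.
Near $i\infty$ it is a power series in $q$, with no constant term by
Lemma~\ref{fifth}. Therefore
\[
\Psi(is)=(2\pi)^3\int_s^\infty\!\!\int_{s_1}^\infty\!\!\int_{s_2}^\infty
(Ag_3-Bg_2)(is_3)\,ds_3\,ds_2\,ds_1 .
\]
The substitution $r=-t(is)$ turns~\eqref{mpsi} into
\begin{align*}
2\Bigl(m_4-\frac45m_3\Bigr)&=2\pi\int_0^\infty g_1(is)\Psi(is)\,ds\\
&=A\,L(g_3,g_1,3,1)-B\,L(g_2,g_1,3,1).\qedhere
\end{align*}
\end{proof}

\section{Proofs}\label{sec:proofs}

On the half-line $z=\frac12+iy$, $y>\frac12$, we have $q<0$, so the product
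expansions show that $t$ and $f$ are positive. There we set
\begin{equation}\label{rho}
\lambda=64\,t(z),\qquad \rho=\frac3{4\pi}\,y\,f(z).
\end{equation}
Lemmas~\ref{density} and~\ref{CM} below show that $\lambda$ is a coordinate on
this half-line whose range contains $(0,1]$, that $d\mu=\rho\,d\lambda$ on this
range, and that
\begin{equation}\label{values}
\rho=5A,\qquad\theta\rho=-A\qquad\text{at }\lambda=1 .
\end{equation}
We regard $\rho$ and $\lambda^n$ as functions of $t=\lambda/64$, so that
$\theta=\lambda\frac d{d\lambda}$.

\begin{proof}[Proof of Theorem~\ref{rec}]
The function $U=\rho/f=\frac3{4\pi i}(z-\frac12)$ has constant derivative
$DU=-\frac3{8\pi^2}$. Hence Proposition~\ref{param} gives
\begin{equation}\label{quad}
\cL\rho=0,\qquad 64\,[\rho,\rho]=-\frac9{\pi^4}=-10AB .
\end{equation}
We have $64\,\cL\lambda^n=64n^3\lambda^n-p(n)\lambda^{n+1}+(n+1)^3\lambda^{n+2}$.
So by~\eqref{lagrange} the left-hand side of~\eqref{receq} equals
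\[
64\int_0^1\rho\,\cL\lambda^n\,\frac{d\lambda}\lambda
=64\,[\rho,\lambda^n]\,\Big|_{\lambda=0}^{\lambda=1}.
\]

By~\eqref{rho}, $\rho=\alpha(\lambda)+\beta(\lambda)\log\lambda$ with $\alpha$
and $\beta$ holomorphic at $0$. Thus $\rho$ and $\theta\rho$ are
$O(|\log\lambda|)$ and $\theta^2\rho=O(\lambda|\log\lambda|)$. Since
$\theta Q$ and $R$ are $O(\lambda)$, the bracket tends to zero as
$\lambda\to0$, even for $n=0$.

At $\lambda=1$, that is, at $t=\frac1{64}$, we have
\[
64\,[u,v]=45\,(u\,\theta^2v-\theta u\,\theta v+v\,\theta^2u)-9\,\theta(uv)-7uv .
\]
For $u=\rho$ the terms with $\theta v$ cancel by~\eqref{values}, leaving
\[
64\,[\rho,v]=225A\,\theta^2v+Cv,\qquad C=45\,\theta^2\rho-26A .
\]
Taking $v=\rho$ and using~\eqref{quad}, we get $-10AB=5A(C+26A)+5AC$, so
$C=-13A-B$. Taking $v=\lambda^n$, we get $225An^2-13A-B$, as claimed.
\end{proof}

It remains to prove the two lemmas.

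\begin{lemma}\label{density}
The function $\lambda$ in~\eqref{rho} has $d\lambda/dy<0$, and so maps the
half-line onto an interval $(0,\lambda_0)$. On this interval
$d\mu=\rho\,d\lambda$.
\end{lemma}

\begin{proof}
For $\im z>\frac12$ we have $|q|<\frac1{20}$, and~\eqref{prod} gives
\[
\Bigl|\frac{Dt}t-1\Bigr|\le12\sum_{n\ge1}\frac{n|q|^n}{1-|q|}
=\frac{12|q|}{(1-|q|)^3}<1 .
\]
Thus $\re(Dt/t)>0$. It follows that $d\lambda/dy<0$, and that $\arg(-t)$
increases strictly from $0$ to $\pi$ as $\re z$ goes from $0$ to $\frac12$. So
$t$ maps the half-strip $0<\re z<\frac12$, $\im z>\frac12$ into the lower
half-plane.

The Stieltjes transform $G(w)=\int d\mu(\lambda)/(w-\lambda)=w^{-1}a(1/w)$ is
holomorphic outside $[0,16]$. By Proposition~\ref{param} and~\eqref{fricke},
\[
G\bigl(64\,t(z)\bigr)=\frac{f(-\frac1{6z})}{64\,t(z)}=\frac34\,z^2f(z)
\]
on the imaginary axis, and hence in the half-strip. Along the right edge $t$ is
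real and locally biholomorphic. Therefore $G$ extends continuously from below
to $(0,\lambda_0)$, with
\[
\im G(\lambda-i0)=\tfrac34\,y\,f(z)=\pi\rho .
\]
The lemma now follows from Stieltjes' inversion formula, which says that $\mu$
is the weak limit of $\frac1\pi\im G(\lambda-i\varepsilon)\,d\lambda$ as
$\varepsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{CM}
At the point $\tau=\frac12+\frac{i\sqrt{15}}6$ of the half-line one has
$\lambda=1$, $\theta\rho=-\frac15\rho$ and $\rho=5A$.
\end{lemma}

\begin{proof}
The function $N(z)=\im z\cdot|h(z)|^2$ is invariant under $z\mapsto z+1$, under
$z\mapsto-\bar z$ and, by~\eqref{h}, under $z\mapsto-\frac1{3z}$. Separating
the even and odd factors in the product for $\eta$ gives the classical identity
$|\eta(2z)\eta(\frac z2)\eta(\frac{z-1}2)|=|\eta(z)|^3$. Applied at $z$ and
$3z$, it yields
\[
N(2z)\,N\Bigl(\frac z2\Bigr)N\Bigl(\frac{z-1}2\Bigr)=\frac12N(z)^3 .
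\]
Put $\gamma z=\frac2{3(1-z)}$. When $\re z=\frac12$, the symmetries of $N$ give
$N(\frac z2)=N(\frac{z-1}2)=N(\gamma z)$. Hence~\eqref{rho} becomes
\begin{equation}\label{N}
\lambda=\frac{8N(2z)^3}{N(z)^3}=\frac{N(z)^6}{N(\gamma z)^6},\qquad
\rho=\frac3{2\pi}\,\frac{N(z)^2}{N(2z)}=\frac3\pi\,\frac{N(\gamma z)^2}{N(z)} .
\end{equation}
Since $3\tau^2-3\tau+2=0$, we have $\gamma\tau=\tau$. So $\lambda=1$ and
$\rho=\frac3\pi N(\tau)$ at $z=\tau$.

As $N$ is symmetric about the line $\re z=\frac12$, the gradient of $\log N$ at
$\tau$ is vertical, say $(0,\delta)$. The derivative
$\gamma'(\tau)=\frac32\tau^2$ has real part $-\frac14$, so
$\frac d{dy}\log N(\gamma z)=-\frac\delta4$ at $\tau$. By~\eqref{N}, at this
point
\[
\frac{d\log\lambda}{dy}=6\Bigl(\delta+\frac\delta4\Bigr)=\frac{15}2\,\delta,
\qquad
\frac{d\log\rho}{dy}=-\frac\delta2-\delta=-\frac32\,\delta .
\]
The first number is nonzero by Lemma~\ref{density}, and dividing gives
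$\theta\rho/\rho=-\frac15$.

Finally, there are two classes of positive binary quadratic forms of
discriminant $-15$. If $\tau_1,\tau_2$ are the roots in the upper half-plane of
representatives of these classes, the Chowla--Selberg formula~\cite{SC} states
that
\begin{equation}\label{CS}
\prod_{k=1}^2\im\tau_k\,|\eta(\tau_k)|^4
=\frac1{(4\pi\sqrt{15})^2}\prod_{j=1}^{14}
\Gamma\bigl(\tfrac j{15}\bigr)^{(\frac{-15}j)}=\frac{15}4\,\Omega^4 .
\end{equation}
The points $\tau$ and $3\tau$ are roots of $3X^2-3XY+2Y^2$ and $X^2-3XY+6Y^2$.
These forms are inequivalent, because the first does not represent $1$
modulo~$3$. So the left-hand side of~\eqref{CS} is $3N(\tau)^2$. Thus
$N(\tau)=\frac{\sqrt5}2\Omega^2$ and $\rho=\frac{3\sqrt5}{2\pi}\Omega^2=5A$.
\end{proof}

\end{document}
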